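\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.0in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aver}[1]{\langle #1\rangle}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\uc}{\underline{c}}
\newcommand{\vol}{\mathrm{vol}}
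\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Macroscopic approximation of dislocated tight-binding models\\ and the Dirac equation on curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the macroscopic limit of two-dimensional tight-binding models with conical band crossings on crystals that contain enough dislocations to be intrinsically curved. For non-resonant cores that carry no valley flux, we prove norm resolvent convergence, at the optimal rate $\sqrt{\delta|\log\delta|}$ in the lattice spacing $\delta$, to a Dirac operator on a curved surface plus a potential. The spin connection and the potential come from the anti-Hermitian and Hermitian parts of the scattering matrices of the cores. Spectra, wave packets and edge indices converge as a consequence. We verify the hypotheses for graphene with equal bonds and pentagon-heptagon dislocations of Clar type. Such sheets realize every smooth, uniformly elliptic metric on the plane, and their limit always contains a mass bounded below by the dislocation density. In particular, they are not described by the massless Dirac equation in curved space.
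\end{abstract}

\noindent{\bf Keywords:} Tight-binding, Dirac equation, dislocations, torsion, graphene, homogenization

\section{Introduction}

Near a conical crossing of its bands, a periodic Hamiltonian acts on slowly varying envelopes as a Dirac operator. This was proved for honeycomb Schr\"odinger operators in \cite{FW}, and for tight-binding (TB) models of twisted and relaxed bilayer graphene in \cite{WKML,KLW}. Norm resolvent limits of translation invariant discretizations are studied in \cite{CGJ}. Bal, Cazeaux, Massatt and Quinn \cite{BCMQ} obtained wave packet approximations for general TB models with slowly varying coefficients. They allow the lattice vectors to vary macroscopically, provided the resulting field of Dirac points is a gradient. The non-conservative case is left open there, and the authors note that their deformed models need not be supported on a lattice \cite[Remarks 2.10 and 3.2]{BCMQ}.

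Both difficulties have a geometric origin. A general field of lattice vectors is not integrable, and a crystal can follow it only by including dislocations. In the continuum theory of defects, their density is the torsion of a connection, and the metric of the crystal is in general curved. Kupferman and Maor \cite{KM1,KM2} proved that surfaces with many dislocations converge to such geometries. Since \cite{GGV}, it has been customary to describe electrons in curved graphene by the massless Dirac equation of the curved metric. Several couplings to torsion have been proposed \cite{JCV,MSZ,VZ}; see \cite{VKG} for a review and \cite{GCF} for recent work. These equations rest on covariance or on formal expansions away from the cores. For elastic deformations of a perfect lattice, the curved-space description has been disputed in \cite{RW}. We know of no rigorous derivation of a macroscopic equation from a TB model with a macroscopic density of dislocations.

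This paper provides one. With $\delta$ the ratio of the lattice spacing to the macroscopic length, we consider of order $\delta^{-1}$ defects per unit macroscopic area, which is the density needed to produce curvature of order one. Each defect changes the lattice and the Hamiltonian at order one. We prove that the rescaled Hamiltonian converges in the norm resolvent sense to
\[
 \bH=\bD+\sum_\alpha\rho_\alpha(X)V_\alpha .
\]
Here $\bD$ is the Dirac operator of the Levi-Civita connection, $\rho_\alpha$ is the density of defects of type $\alpha$, and $V_\alpha$ is the Hermitian part of a scattering matrix $T_\alpha$ of the core. The anti-Hermitian part of $T_\alpha$ depends only on the Burgers vector and supplies the spin connection in $\bD$. The potential has the same order as $\bD$ and is not determined by the metric and the torsion. For graphene with dislocations of Clar type, we show that it contains a strictly positive Kekul\'e mass.

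The potential is analogous to the ``strange term'' of Cioranescu and Murat \cite{CM}; see \cite{KL} for Dirac operators with mass inclusions in flat space. A Kekul\'e gap caused by dilute ordered adatoms was predicted in \cite{CFSA}. We compare operators on different spaces in the manner of Post \cite{Post}, and the positivity argument for graphene builds on the eigenvalue theorems for leapfrog polyhedra \cite{MWF,FR}. Our main analytic step is an elliptic estimate that is uniform in the number of defects. It requires subtracting a corrector at each core, because low-energy states oscillate on the lattice scale there.

Three restrictions apply throughout. The Burgers vector of each core must leave the Bloch phases of the Dirac points unchanged. This excludes an isolated elementary dislocation of graphene, which carries an Aharonov--Bohm flux. The cores must have no zero-energy resonance, which holds after an arbitrarily small perturbation and which we prove for Clar cores. Finally, as in the H\"uckel model, the leading hopping amplitudes outside the cores do not depend on bond lengths.

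\medskip

Section \ref{sec:main} introduces the crystals and states the convergence theorem. Section \ref{sec:appli} applies it to graphene, and section \ref{sec:topo} treats edge indices. The longer proofs are in the appendices.

\section{Dislocated Tight Binding Hamiltonians and Main results}\label{sec:main}

\paragraph{Periodic Hamiltonians with conical points.}
The perfect crystal is $\Zm^2$, with basis $\bn_1,\bn_2$ and $n$ orbitals per site. Its Hamiltonian and symbol are the finite sums
\[
 (H^0u)(a)=\sum_{v\in\Zm^2}h_vu(a+v),\qquad h(\xi)=\sum_vh_ve^{iv\cdot\xi},\qquad h_{-v}=h_v^*\in\Cm^{n\times n}.
\]
Let $W=\ker h(0)$, let $P$ be the orthogonal projection onto $W$, and let $P^\perp=1-P$. For $v=(v^1,v^2)$, define the Hermitian operators on $W$
\begin{equation}\label{eq:Gamma}
 \Gamma_k=i\sum_vv^kPh_vP,\qquad\Gamma(\zeta)=\zeta_1\Gamma_1+\zeta_2\Gamma_2 .
\end{equation}

\begin{assumption}\label{as:h}
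We have $W\neq\{0\}$. The matrix $h(\xi)$ is invertible for $\xi\notin2\pi\Zm^2$, and $\Gamma(\zeta)$ is invertible on $W$ for $\zeta\in\Rm^2\setminus\{0\}$.
\end{assumption}

A model whose bands meet the energy zero only at finitely many conical points with rational quasi-momenta takes this form once the unit cell is enlarged. The space $W$ then contains all valleys. Remote bands are allowed.

\paragraph{Lattices with a single defect.}
We describe a dislocated lattice by a $C^1$ local diffeomorphism $\Phi$ from an open subset of the plane to $\Rm^2/\Zm^2$. The sites are the zeros of $\Phi$. We call the local lifts of $\Phi$ charts, and write $x\oplus s$ for the translate of $x$ by $s\in\Rm^2$ in a chart. In each chart, the sites and the shifts are those of $\Zm^2$. The dislocation with Burgers vector $b\in\Zm^2$ is given by
\[
 \Phi_b(y)=y+\frac{\arg y}{2\pi}\,b\mod\Zm^2\quad(|y|>r_0/2),\qquad\cX_b=\{y:\ |y|>r_0,\ \Phi_b(y)=0\}.
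\]
Here $r_0$, and then $r_1>r_0$, are fixed and large compared with $|b|$ and the range of $H^0$. We write $\aver y=(1+|y|^2)^{1/2}$.

\begin{definition}\label{def:defect}
A \emph{defect} of type $\alpha$ consists of a vector $b_\alpha\in\Zm^2$ and a self-adjoint operator $H_\alpha$ on $\ell^2(\cX_{b_\alpha};\Cm^n)\oplus\Cm^{n_\alpha}$ such that
\begin{equation}\label{eq:bulk}
 (H_\alpha u)(a)=\sum_vh_vu(a\oplus v)\qquad\text{for }|a|>r_1 .
\end{equation}
The $n_\alpha$ extra orbitals are placed at $y=0$. The sites with $|a|>r_1$ are \emph{bulk} sites, and everything else is the \emph{core}. A function $u$ is \emph{decaying} if $\aver y^{-1/2}u\in\ell^2$. The defect is \emph{regular} if $H_\alpha u=0$ has no nonzero decaying solution.
\end{definition}

The Hamiltonian in the core is arbitrary, and point defects ($b_\alpha=0$) are included. For $c\in W$, let $\uc$ equal $c$ on $\cX_{b_\alpha}$ and $0$ on the extra orbitals. Then $H_\alpha\uc$ is supported in the core. Inner products are antilinear in the first argument.

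\begin{proposition}\label{prop:T}
Suppose Assumption \ref{as:h} holds.

(i) For a regular defect and $c\in W$, there is a unique solution $\psi_\alpha c=\uc+\chi_\alpha c$ of $H_\alpha u=0$ with $\chi_\alpha c$ decaying. The operator $T_\alpha$ on $W$ defined by the finite sum
\begin{equation}\label{eq:T}
 \aver{c',T_\alpha c}=\aver{\psi_\alpha c',H_\alpha\uc}
\end{equation}
satisfies
\begin{equation}\label{eq:ImT}
 T_\alpha-T_\alpha^*=i\,(b_\alpha^1\Gamma_2-b_\alpha^2\Gamma_1).
\end{equation}

(ii) For any defect, there is $r$ such that $H_\alpha+t1_{\{|y|\le r\}}$ is regular for all small real $t\ne0$.
\end{proposition}

The proof is in Appendix \ref{app:single}. We set $V_\alpha=\frac12(T_\alpha+T_\alpha^*)$. Since $H_\alpha\psi_\alpha c'=0$, changing $\uc$ on a finite set does not change \eqref{eq:T}.

\paragraph{Crystals with a macroscopic density of defects.}
Fix finitely many regular types $\alpha$. Let $X=\delta x$ be the macroscopic variable, and let $C_b^\infty$ denote the smooth functions that are bounded with all their derivatives. The macroscopic data are a matrix field $e\in C_b^\infty(\Rm^2;\Rm^{2\times2})$ with $\inf\det e>0$, and bounded Lipschitz densities $\rho_\alpha\ge0$. We view the rows of $e$ as one-forms $e^1,e^2$. The dual vector fields $F_1,F_2$ are the local lattice vectors, and $\vol=e^1\wedge e^2$. We require that the torsion $de$ be the density of Burgers vectors:
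\begin{equation}\label{eq:torsion}
 de^k=\sum_\alpha\rho_\alpha b_\alpha^k\,\vol,\qquad k=1,2 .
\end{equation}

\begin{assumption}\label{as:crystal}
Fix $\kappa_0,C_0>0$ and set $R=\kappa_0\delta^{-1/2}$. For each small $\delta$ we are given points $p_j\in\Rm^2$ with types $\alpha(j)$. With $y_j=e(\delta p_j)(x-p_j)$ and $tB_j=\{|y_j|<tR\}$, the sets $2B_j$ are disjoint. We are also given a $C^1$ map $\Phi$ from $\Rm^2\setminus\bigcup_j\{|y_j|\le r_0/2\}$ to $\Rm^2/\Zm^2$, and the following hold.
\begin{itemize}
\item[(i)] $\Phi=\Phi_{b_{\alpha(j)}}(y_j)$ in $2B_j$, and $|d\Phi(x)-e(\delta x)|\le C_0\sqrt\delta$ outside $\bigcup_jB_j$.
\item[(ii)] For each type $\alpha$ and each $f\in W^{1,1}(\Rm^2)$,
\begin{equation}\label{eq:density}
 \Big|\sum_{\alpha(j)=\alpha}\fint_{B_j}f\,dx-\delta\int f(x)\,(\rho_\alpha\det e)(\delta x)\,dx\Big|\le C_0\sqrt\delta\,\|\partial f\|_{L^1}.
\end{equation}
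\end{itemize}
\end{assumption}

Here $\partial$ is the gradient. Condition (i) says that the lattice follows the frame $e$ and agrees with a model defect near each $p_j$. Condition (ii) says that the defects have densities $\rho_\alpha$. No periodicity is assumed.

\begin{proposition}\label{prop:exist}
For any data satisfying \eqref{eq:torsion}, Assumption \ref{as:crystal} can be satisfied for all small $\delta$.
\end{proposition}

The construction is given in Appendix \ref{app:exist}. The sites of the crystal are the zeros of $\Phi$ outside $\bigcup_j\{|y_j|\le r_0\}$, and we add the extra orbitals of each core. On the corresponding space $\ell^2$, let $H$ act as $H_{\alpha(j)}$ in $B_j$ and by \eqref{eq:bulk} at all bulk sites. To include slowly varying electromagnetic potentials, masses and weak strain, we define
\[
 H_\delta=H+\delta Q,\qquad(Qu)(a)=\sum_vq_v\Big(\delta\,\frac{a+(a\oplus v)}2\Big)u(a\oplus v).
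\]
The finitely many matrices $q_v=q_{-v}^*$ belong to $C_b^\infty$, and only hoppings between bulk sites are kept in $Q$. We set $q=P\sum_vq_vP$.

\paragraph{Macroscopic model and approximation error.}
On $L^2(\Rm^2,\vol;W)$, define
\begin{equation}\label{eq:macro}
 \bH=\bD+\sum_\alpha\rho_\alpha V_\alpha+q,\qquad\bD=-i\sum_k\Gamma_k\big(F_k+\tfrac12\dv F_k\big),
\end{equation}
where the divergence is taken with respect to $\vol$. This operator is symmetric and uniformly elliptic, hence self-adjoint with domain $H^1$. Suppose $\Gamma(\zeta)^2=\sum\gamma^{kl}\zeta_k\zeta_l$ is scalar, and let $(\gamma_{kl})$ be the inverse of $(\gamma^{kl})$. Then $\bD$ consists of $\frac12\dim W$ copies of the Levi-Civita Dirac operator of the metric $g=\sum\gamma_{kl}e^ke^l$, and the terms $\frac12\dv F_k$ are its spin connection.

By \eqref{eq:torsion}, $\dv F_1=\sum\rho_\alpha b_\alpha^2$ and $\dv F_2=-\sum\rho_\alpha b_\alpha^1$. Thus \eqref{eq:ImT} gives the equivalent expression
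\begin{equation}\label{eq:macroT}
 \bH=-i\sum_k\Gamma_kF_k+\sum_\alpha\rho_\alpha T_\alpha+q .
\end{equation}
It is in this form that $\bH$ arises from the lattice. An envelope $\phi$ defines the lattice function
\[
 (J\phi)(a)=\delta\int_{[0,1)^2}\phi\big(\delta(a\oplus s)\big)\,ds,
\]
extended by zero to the extra orbitals. We can now state our main result.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:h} and \ref{as:crystal} hold, and set $\eps=\sqrt{\delta|\log\delta|}$. There is a constant $C$, independent of the points $p_j$, such that for all small $\delta$,
\begin{equation}\label{eq:main}
 \big\|(\delta^{-1}H_\delta-i)^{-1}-J(\bH-i)^{-1}J^*\big\|\le C\eps,\qquad\|J^*J\phi-\phi\|_{L^2}\le C\eps\|\phi\|_{H^1}.
\end{equation}
If $\rho_\alpha\not\equiv0$ for some type with $b_\alpha\ne0$, then the first norm in \eqref{eq:main} is also at least $C^{-1}\eps$.
\end{theorem}

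The proof occupies Appendices \ref{app:apriori} to \ref{app:sharp}. The rate reflects the correctors $\chi_\alpha c$. They decay like $|y|^{-1}$, so their squared norm is of order $\log R$ in a region of area $R^2$.

\begin{corollary}\label{cor:dyn}
Under the same assumptions, the following hold for small $\delta$.

(i) For all $\phi_0\in H^2$ and $t\ge0$,
\[
 \big\|e^{-itH_\delta}J\phi_0-Je^{-i\delta t\bH}\phi_0\big\|_{\ell^2}\le C\eps\,(1+\delta t)\,\|\phi_0\|_{H^2}.
\]

(ii) Fix $E_0>0$. If $E\in[-E_0,E_0]$ is in the spectrum of one of the operators $\delta^{-1}H_\delta$ and $\bH$, then it is within $C_{E_0}\eps$ of the spectrum of the other.

(iii) For every continuous function $\vartheta$ vanishing at infinity, $\|\vartheta(\delta^{-1}H_\delta)-J\vartheta(\bH)J^*\|\to0$.
\end{corollary}

The proof is in Appendix \ref{app:cor}.

\begin{remark}
In the coordinates of the enlarged cell, a Dirac point is a vector $K\in2\pi\Zm^2$, and its carrier wave is $e^{iK\cdot\Phi(x)}$. The macroscopic field of Dirac points is $e(X)^\top K$. By \eqref{eq:torsion} it is in general not conservative. Up to conjugation by $(\det e)^{1/2}$, the operator $\bD$ is the Weyl quantization of $\sum_k\Gamma_kF_k(X)\cdot\zeta$, which is what a Taylor expansion of the local symbol as in \cite{BCMQ} gives. Such an expansion does not detect $\sum\rho_\alpha V_\alpha$.
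\end{remark}

\section{Applications}\label{sec:appli}

We now consider the nearest-neighbor model of graphene with all hopping amplitudes equal to one, including in the cores. The Hamiltonian is the adjacency operator of a cubic graph, and $Q=0$.

\subsection{Graphene with dislocations of Clar type}

\paragraph{Microscopic description.}
Consider a simplicial triangulation of the plane. Its \emph{truncation}, also called the leapfrog of the dual map, is the cubic graph whose atoms are the directed edges $(a,a')$. The atom $(a,a')$ is bonded to $(a',a)$ and to the two edges next to it among those leaving $a$. Each triangle gives a hexagonal face, and each vertex of degree $k$ gives a face of size $k$. We define the involution
\[
 (Mu)(a,a')=u(a',a).
\]

Take the triangular lattice on $\Zm^2$ with neighbor vectors $v_0,\dots,v_5$ equal to $\bn_1$, $\bn_2$, $\bn_2-\bn_1$ and their opposites, in cyclic order. Its truncation is the honeycomb lattice with a cell of six atoms, and
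\[
 (h(\xi)c)_k=c_{k-1}+c_{k+1}+e^{i\xi\cdot v_k}c_{k+3},\qquad k\in\Zm/6\Zm .
\]
This is the usual $\sqrt3\times\sqrt3$ cell, for which both Dirac points are folded to $\xi=0$. With $\omega=e^{i\pi/3}$, the space $W$ is spanned by the vectors $(\omega^{jk})_k$ with $j=\pm1,\pm2$, on which $M$ acts as $(-1)^j$. We can write $\zeta\cdot v_k=\Re(z\omega^k)$ with $|z|^2=\frac43(\zeta_1^2-\zeta_1\zeta_2+\zeta_2^2)$. Hence $\Gamma(\zeta)$ exchanges $j=1$ with $j=2$, and $j=-1$ with $j=-2$, with amplitudes of modulus $|z|/2$. Therefore
\begin{equation}\label{eq:clifford}
 \Gamma(\zeta)^2=\tfrac13(\zeta_1^2-\zeta_1\zeta_2+\zeta_2^2),\qquad M\Gamma(\zeta)=-\Gamma(\zeta)M .
\end{equation}
Assumption \ref{as:h} holds. The metric $g=4\big((e^1)^2+e^1e^2+(e^2)^2\big)$ is a constant multiple of the macroscopic metric of the triangulation with equilateral faces.

\paragraph{Clar defects.}
A \emph{Clar defect} is the adjacency operator of the truncation of a triangulation that agrees with the triangular lattice on $\cX_b$ outside a finite set.

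The basic example has $b=\pm\bn_1$. The sites then lie on the rows $y_2\in\Zm$. Label them by $\Phi_b$, using $\arg y\in(0,\pi)$ for $y_2\ge1$ and $\arg y\in[-\pi,0]$ for $y_2\le0$. This identifies $\cX_b$ with $\Zm^2$ minus a finite set. All bonds are standard, except that those between rows $0$ and $1$ are shifted by one unit on the left. We fill in the missing sites and insert one extra triangle in this strip. This creates a vertex of degree $5$ next to a vertex of degree $7$. The truncation has one pentagon and one heptagon, joined by a bond, and its other faces are hexagons. Its Burgers vector is of type $(1,1)$ in the notation of \cite{YL}. Using columns in place of rows gives $b=\pm\bn_2$.

\begin{theorem}\label{thm:clar}
Every Clar defect is regular. If it has a face whose size is not divisible by three, then there is $m_\alpha>0$ such that
\[
 \tfrac12(MV_\alpha+V_\alpha M)\ge m_\alpha\qquad\text{on }W .
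\]
\end{theorem}

The proof is in Appendix \ref{app:clar}.

\subsection{Curvature and mass}

\begin{theorem}\label{thm:graphene}
(i) Let $g$ be a uniformly positive definite metric on $\Rm^2$ with $C_b^\infty$ coefficients. There are planar cubic graphs, with faces of sizes $5$, $6$ and $7$ only, whose adjacency operators $H_\delta$ satisfy \eqref{eq:main} with $\bD$ equal to two copies of the Dirac operator of $g$.

(ii) Consider any crystal satisfying Assumption \ref{as:crystal} whose defects are Clar defects, each with a face of size not divisible by three. The coefficient of $M$ in $\bH$ satisfies
\begin{equation}\label{eq:mass}
 \mathfrak m(X):=\tfrac14\tr\Big(M\sum_\alpha\rho_\alpha(X)V_\alpha\Big)\ge\sum_\alpha m_\alpha\rho_\alpha(X)\ge C^{-1}|de(X)| .
\end{equation}
In particular, $g$ is flat on every open set where $\mathfrak m$ vanishes.

(iii) If moreover $m=\inf_X\sum_\alpha m_\alpha\rho_\alpha(X)>0$, then $\bH$ has no spectrum in $(-m,m)$, and $H_\delta$ has no spectrum in $\{|E|<\delta(m-C\eps)\}$.
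\end{theorem}

\begin{proof}
(i) With $\gamma=(\gamma_{kl})$, take $e=\gamma^{-1/2}g^{1/2}$ and write $de^k=t^k\vol$. Use the four pentagon-heptagon defects with densities
\begin{equation}\label{eq:rho}
 \rho_{\pm\bn_k}=\max(\pm t^k,0)+\rho_0,
\end{equation}
where $\rho_0\ge0$ is any constant. Then \eqref{eq:torsion} holds. Apply Proposition \ref{prop:exist} and Theorems \ref{thm:clar} and \ref{thm:main}.

(ii) Take the trace in Theorem \ref{thm:clar} and use \eqref{eq:torsion}. Where $de=0$, the forms $e^k$ are locally differentials of coordinates in which $g$ is constant.

(iii) By \eqref{eq:clifford}, $M$ anticommutes with $\bD$. Hence $\|\bH\phi\|\,\|\phi\|\ge\Re\aver{M\phi,\bH\phi}\ge m\|\phi\|^2$. Corollary \ref{cor:dyn}(ii) transfers the gap to $H_\delta$.
\end{proof}

\begin{remark}
The term $\mathfrak mM$ is a Kekul\'e mass. It is not a gauge potential, since $\tr(M\Gamma_kA)=0$ for every $A$ commuting with $\Gamma_1$ and $\Gamma_2$. Changing $\rho_0$ in \eqref{eq:rho} changes $\bH$ but leaves the metric and the torsion unchanged. For constant $e$, it turns a gapless operator into a gapped one. Thus no equation built from the metric and the torsion alone describes all these sheets. The sign in \eqref{eq:mass} uses that all cores belong to one Clar pattern. For other regular cores, Theorem \ref{thm:main} still applies, but we make no claim about the sign.
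\end{remark}

\section{Edge indices and topology}\label{sec:topo}

It is shown in \cite[Section 5]{BCMQ} that macroscopic models with accurate dynamics can have different topological invariants. The norm estimate \eqref{eq:main} implies that the model \eqref{eq:macro} has the edge index of the TB Hamiltonian.

Let $\varphi$ be a smooth real function equal to $0$ near $-\infty$ and to $1$ near $+\infty$, and set $\vartheta=e^{2\pi i\varphi}-1$. Let $\Pi$ and $\Pi_\delta$ be the projections onto $\{X_1>0\}$ in the continuum and on the lattice. Define
\[
 K=\Pi\vartheta(\bH)\Pi,\qquad K_\delta=\Pi_\delta\vartheta(\delta^{-1}H_\delta)\Pi_\delta .
\]
For a domain wall along the $X_1$ axis between two insulators, the index of $1+K$ is the integer that quantizes the edge current; see \cite{Bal}.

\begin{proposition}
Suppose Assumptions \ref{as:h} and \ref{as:crystal} hold and $[\Pi,\vartheta(\bH)]$ is compact. Then $1+K$ is Fredholm, and for small $\delta$, $1+K_\delta$ is Fredholm with the same index.
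\end{proposition}

\begin{proof}
Since $|1+\vartheta|=1$, the operator $1+K^*$ inverts $1+K$ modulo compact operators. The locality of $J$ gives
\[
 \|(\Pi_\delta J-J\Pi)\phi\|+\|(J^*\Pi_\delta-\Pi J^*)J\phi\|\le C\|\phi\|_{L^2(|X_1|\le C\delta)}\le C\sqrt\delta\,\|\phi\|_{H^1}.
\]
Both $\vartheta(\bH)$ and its adjoint map $L^2$ to $H^1$. By \eqref{eq:main} and Corollary \ref{cor:dyn}(iii), the operators $K_\delta-JKJ^*$, $(J^*J-1)K$ and $(J^*J-1)K^*$ therefore tend to zero in norm. Hence the uniformly bounded operator $1+JK^*J^*$ inverts every point of the segment from $1+K_\delta$ to $1+JKJ^*$, up to a compact operator and an error of norm $o(1)$. The two endpoints are thus Fredholm with the same index. Finally, $1+JKJ^*$ has the same index as $1+J^*JK$, which tends to $1+K$.
\end{proof}

\appendix

\section{Discrete elliptic estimates}

\subsection{Notation and interior estimates}

We treat two settings together. For a single defect, we set $x=y$, $e=I$ and $\rr=\aver y$. For the crystal, $e$ and $F_k$ are evaluated at $\delta x$, and $\rr=\min(\aver{y_j},R)$ in $B_j$ and $\rr=R$ elsewhere. Since $\delta R\le C/R$, we have in both cases
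\begin{equation}\label{eq:frame}
 |d\Phi-e|\le C/\rr .
\end{equation}
The $\ell^2$ or $L^2$ norm on a set $S$ is written $\|\cdot\|_S$. Lattice differences are $\nabla_ku(a)=u(a\oplus\bn_k)-u(a)$, whenever both sites exist. The tiles $C_a=\{a\oplus s:s\in[0,1)^2\}$ are disjoint and cover the plane up to a bounded neighborhood of each core. Let $\mathcal Iu$ be the continuous $W$-valued function that is bilinear in the chart on each tile and equals $Pu$ at the sites. On a tile, the norms of $\mathcal Iu$ and $\partial\mathcal Iu$ are equivalent to those of $Pu$ at its corners and of $\nabla Pu$ on its edges. Finally, $\cD=-i\sum_k\Gamma_kF_k\cdot\partial_x$.

Since $h(0)$ is invertible on $W^\perp$, at every bulk site
\begin{equation}\label{eq:perp}
 |P^\perp u(a)|\le C|Hu(a)|+C\max_{|a'-a|\le C}|\nabla u(a')| .
\end{equation}

\begin{lemma}\label{lem:int}
There are $\kappa,r_2,C>0$ with the following property. If $\rr=\rr(x)\ge r_2$, and $B,B'$ are the discs centered at $x$ with radii $\kappa\rr$ and $3\kappa\rr$, then
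\begin{align}
 \|\nabla u\|_B+\|P^\perp u\|_B&\le C\big(\|Hu\|_{B'}+\rr^{-1}\|u\|_{B'}\big),\label{eq:int1}\\
 \|\nabla P^\perp u\|_B+\|\cD\mathcal Iu\|_B&\le C\big(\|Hu\|_{B'}+\rr^{-1}\|\nabla u\|_{B'}\big).\label{eq:int2}
\end{align}
\end{lemma}

\begin{proof}
For $\xi$ near $0$ and $u\in\Cm^n$, Taylor expansion of $h$ gives
\[
 |P^\perp u|\le C\big(|h(\xi)u|+|\xi||u|\big),\qquad|\xi||Pu|\le C\big(|h(\xi)u|+|\xi||P^\perp u|+|\xi|^2|u|\big).
\]
With Assumption \ref{as:h}, it follows that $|\xi||u|+|P^\perp u|\le C|h(\xi)u|$ on $[-\pi,\pi]^2$. By Plancherel's theorem, $\|\nabla u\|+\|P^\perp u\|\le C\|H^0u\|$ on $\Zm^2$.

For $\kappa$ small and $r_2$ large, \eqref{eq:frame} shows that $B'$ lies in one uniformly bi-Lipschitz chart, in which $H=H^0$. Apply the last inequality to $\eta u$, where $\eta$ is a cutoff equal to $1$ near $B$ with Lipschitz constant $C/\rr$. This gives \eqref{eq:int1}. Now apply it to $\eta\nabla_ku$. Since $\nabla_k$ is bounded and commutes with $H^0$, this bounds $\nabla\nabla u$ and $\nabla P^\perp u$ near $B$ by the right side of \eqref{eq:int2}.

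Using $Ph(0)=0$ and \eqref{eq:Gamma}, we have
\[
 PHu(a)=P\sum_vh_v\big(u(a\oplus v)-u(a)\big)=-i\sum_k\Gamma_k\nabla_kPu(a)+O\big(|\nabla P^\perp u|+|\nabla\nabla u|\big),
\]
with errors evaluated within a bounded distance of $a$. On $C_a$, we have $\partial\mathcal Iu/\partial\Phi^k=\nabla_kPu(a)+O(|\nabla\nabla u|)$. By \eqref{eq:frame}, the vector field $\partial/\partial\Phi^k$ equals $F_k+O(1/\rr)$. This proves \eqref{eq:int2}.
\end{proof}

We sum these estimates over coverings by such discs with bounded overlap.

\subsection{A single defect and proof of Proposition \ref{prop:T}}\label{app:single}

In this section we drop the index $\alpha$ and write $A_k=\{2^k\le\aver y<2^{k+1}\}$ for $k\ge0$.

\begin{lemma}\label{lem:decay}
Suppose $Hu$ has finite support. The defect need not be regular.

(a) If $\nabla u\in\ell^2$, there is $c\in W$ such that $\|u-\uc\|_{A_k}+2^k\|\nabla u\|_{A_k}+2^k\|P^\perp u\|_{A_k}$ is bounded as $k\to\infty$. If $u$ is decaying, then $\nabla u\in\ell^2$ and $c=0$.

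(b) There are $r$ and $C$, independent of $u$, such that if $u$ is decaying, then
\begin{equation}\label{eq:weighted}
 \|\aver y^{-1/2}u\|\le C\big(\|\aver y^{1/2}Hu\|+\|u\|_{|y|\le r}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $u$ is decaying, then $\nabla u\in\ell^2$ by \eqref{eq:int1}. Assume from now on that $\nabla u\in\ell^2$. Let $U=\theta\mathcal Iu$, where $\theta$ is a fixed smooth function that vanishes on a large disc and equals $1$ near infinity. Then $\partial U\in L^2$, and $\partial U$ is obtained from $\cD U$ by the Fourier multiplier $i\xi\,\Gamma(\xi)^{-1}$. This multiplier is homogeneous of degree zero and smooth away from $0$. It is therefore bounded on $L^2$, and its kernel is $O(|y|^{-2})$ away from $0$. Hence
\[
 \|\partial U\|_{A_k}\le C\sum_l2^{-|k-l|}\|\cD U\|_{A_l}.
\]
Fix $k_0$ large. Set $s_k=\|u\|_{A_k}$ for $k\le k_0$ and $s_k=\|\nabla u\|_{A_k}$ for $k>k_0$, and set $f_k=\|Hu\|_{A_k}$. By \eqref{eq:int2},
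\begin{equation}\label{eq:dyadic}
 s_k\le C\sum_l2^{-|k-l|}\big(f_l+2^{-l}s_l\big),
\end{equation}
the case $k\le k_0$ being trivial. Since $(s_l)$ is bounded and $(f_l)$ has finite support, \eqref{eq:dyadic} gives $s_k=O(k2^{-k})$. Thus $(s_l)$ is summable, and a second use of \eqref{eq:dyadic} gives $s_k=O(2^{-k})$.

By Poincar\'e's inequality on consecutive annuli, the means of $\mathcal Iu$ on $A_k$ converge to some $c\in W$. Together with \eqref{eq:perp}, this inequality also gives, for large $k$,
\begin{equation}\label{eq:tail}
 \|u-\uc\|_{A_k}\le Cf_k+C2^k\sum_{l\ge k-2}s_l .
\end{equation}
The bound on $P^\perp u$ follows from \eqref{eq:perp}. If $c\ne0$, then $u$ is not decaying. This proves (a).

For (b), Young's inequality applied to \eqref{eq:dyadic} gives
\[
 \sum_k2^ks_k^2\le C\sum_k2^kf_k^2+C\sum_k2^{-k}s_k^2 .
\]
The left side is finite by (a), so it absorbs all but a fixed number of terms of the last sum. The remaining terms are bounded by $C\|u\|^2_{|y|\le r}$. We conclude with \eqref{eq:tail}, where $c=0$, and Young's inequality.
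\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
Let $\eta_L$ be a cutoff equal to $1$ on $\{|y|\le L\}$ and to $0$ outside $\{|y|\le2L\}$, with Lipschitz constant $C/L$. For decaying $u$ and $u'$,
\begin{equation}\label{eq:noflux}
 |\aver{u',[H,\eta_L]u}|\le CL^{-1}\|u'\|_{L/2\le|y|\le3L}\|u\|_{L/2\le|y|\le3L}\to0\qquad(L\to\infty).
\end{equation}
In particular, $\aver{u',Hu}=\aver{Hu',u}$ if $Hu$ and $Hu'$ also have finite support.

(i) For a regular defect, the last term of \eqref{eq:weighted} can be dropped. Otherwise there would be $u_m$ with $\|\aver y^{-1/2}u_m\|=1$ and $\|\aver y^{1/2}Hu_m\|\to0$. A subsequence would converge pointwise to a decaying solution, which is nonzero by \eqref{eq:weighted}.

Thus the functional $Hu\mapsto-\aver{H\uc,u}$, defined for finitely supported $u$, is bounded by $C\|\aver y^{1/2}Hu\|$. By the Riesz theorem it is represented by a decaying function $\chi c$, and then $H\chi c=-H\uc$. Uniqueness follows from regularity. By Lemma \ref{lem:decay}(a) and linearity,
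\begin{equation}\label{eq:chi}
 \|\chi c\|_{A_k}\le C|c|,\qquad k\ge0 .
\end{equation}

From \eqref{eq:T} we obtain
\begin{equation}\label{eq:Tflux}
 \aver{c',Tc}=\aver{\uc',H\uc}-\aver{\chi c',H\chi c}=\aver{\uc',[H,\eta_L]\chi c}
\end{equation}
for large $L$. The form $\aver{\chi c',H\chi c}$ is Hermitian by \eqref{eq:noflux}. Hence, for any finitely supported real $\eta$ equal to $1$ on a large disc,
\[
 \aver{c',(T-T^*)c}=\aver{\uc',[\eta,H]\uc}=-\sum_v\aver{c',h_vc}\sum_a\big(\eta(a\oplus v)-\eta(a)\big).
\]
Choose $\eta(a)=\int_{[0,1)^2}\tilde\eta(a\oplus s)\,ds$, where $\tilde\eta$ is a smooth radial cutoff, and let $\partial_v=\sum_kv^k\partial/\partial\Phi^k$. For each $t\in[0,1]$, the sets $C_a\oplus tv$ tile the support of $d\tilde\eta$. The inner sum is therefore
\[
 \int\partial_v\tilde\eta\;d\Phi^1\wedge d\Phi^2=\int d\tilde\eta\wedge(v^1d\Phi^2-v^2d\Phi^1)=-(v^1b^2-v^2b^1).
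\]
Since $\sum_vv^kPh_vP=-i\Gamma_k$, this is \eqref{eq:ImT}.

(ii) Take $r$ as in \eqref{eq:weighted}. Suppose $(H+t_m1_{\{|y|\le r\}})u_m=0$ with $u_m\neq0$ decaying and $0\ne t_m\to0$. By \eqref{eq:weighted} we may normalize $\|u_m\|_{|y|\le r}=1$ and pass to a pointwise limit $u$, which is decaying and solves $Hu=0$. Then $0=\aver{u,Hu_m}=-t_m\aver{u,1_{\{|y|\le r\}}u_m}$. This is impossible, because the last inner product tends to $1$.
\end{proof}

For a regular defect, the map $c\mapsto\psi c$ is injective. We fix a linear map $\lambda$ with values in $W$, depending only on the values of a function on a finite set, such that $\lambda\psi c=c$.

\begin{lemma}\label{lem:core}
Suppose the defect is regular. For every large $r$ and every $\nu>0$, there are $L$ and $C$ such that $\lambda z=0$ implies
\[
 \|z\|_{|y|\le r}\le C\|Hz\|_{|y|\le L}+\nu\|\nabla z\|_{|y|\le L}.
\]
\end{lemma}

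\begin{proof}
Otherwise there are $z_m$ with $\lambda z_m=0$, $\|z_m\|_{|y|\le r}=1$ and $m\|Hz_m\|_{|y|\le m}+\nu\|\nabla z_m\|_{|y|\le m}\le1$. Every site is joined to $\{|y|\le r\}$ by lattice steps, so a subsequence converges pointwise. The limit $z$ is nonzero and satisfies $Hz=0$, $\nabla z\in\ell^2$ and $\lambda z=0$. By Lemma \ref{lem:decay}(a), $z-\psi c$ is a decaying solution for some $c\in W$. Thus $z=\psi c$ and $c=\lambda z=0$, a contradiction.
\end{proof}

\section{Proofs of main results}

In Appendices \ref{app:apriori} to \ref{app:sharp} we use the microscopic variable. We identify $\phi$ with $x\mapsto\delta\phi(\delta x)$, which is a unitary map onto $L^2(\det e(\delta x)\,dx)$. Then $J\phi(a)$ is the mean of $\phi$ over $C_a$ in the chart, and \eqref{eq:macroT} reads $\bH=\delta^{-1}\cD+\sum\rho_\alpha T_\alpha+q$. We set
\[
 \|\phi\|_1=\|\phi\|+\delta^{-1}\|\partial\phi\|,\qquad\|u\|_H=\|u\|+\delta^{-1}\|Hu\| .
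\]
The first norm is equivalent to the macroscopic $H^1$ norm. We write $\psi_j,\chi_j,T_j,\lambda_j$ for the objects attached to the defect at $p_j$. Note that $\eps$ is comparable to $R^{-1}\sqrt{\log R}$.

Let $m$ be the mean of $\phi$ on a dyadic annulus $\{y_j\in A_k\}$ contained in $B_j$. Poincar\'e's inequality on consecutive annuli and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:means}
 \Big|m-\fint_{B_j}\phi\Big|\le C\sqrt{\log R}\,\|\partial\phi\|_{B_j},\qquad\Big|\fint_{B_j}\phi\Big|\le CR^{-1}\|\phi\|_{B_j}.
\end{equation}
Summing over the $O(\log R)$ annuli in each $B_j$, we obtain the Hardy inequality
\begin{equation}\label{eq:hardy}
 \|\phi/\rr\|\le C\big(\eps\|\phi\|+\log R\,\|\partial\phi\|\big)\le C\eps\|\phi\|_1 .
\end{equation}

\subsection{Structure of low-energy states}\label{app:apriori}

Let $\eta_j$ be a cutoff equal to $1$ on $\frac14B_j$, supported in $\frac12B_j$, with Lipschitz constant $C/R$.

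\begin{proposition}\label{prop:apriori}
There is $r\ge r_1$ such that the following holds for small $\delta$. If $\|u\|_H\le1$, there are $c_j\in W$ and $U\in H^1(\Rm^2;W)$ with $U=c_j$ on $\{|y_j|\le r\}$. With $w=u-\sum_j\eta_j\chi_jc_j$, they satisfy
\begin{equation}\label{eq:ap1}
 \|U\|_1\le C,\qquad\sum_j|c_j|^2\le C\delta,\qquad\|u-w\|\le C\eps,
\end{equation}
and, for each fixed $L_0$,
\begin{equation}\label{eq:ap2}
 \sum_j\|u-\psi_jc_j\|^2_{|y_j|\le r}+\sum_a\sup_{|x-a|\le L_0}|w(a)-U(x)|^2\le C\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
Set $c_j=\lambda_ju$ and $z_j=u-\psi_jc_j$ on $B_j$, so that $\lambda_jz_j=0$. On $\frac14B_j$ we have $w=\uc_j+z_j$, $\nabla z_j=\nabla w$ and $Hz_j=Hu$. For a large $r$ to be chosen, define the finite quantities
\[
 S^2=\sum_j|c_j|^2,\qquad N=\|\nabla w\|,\qquad Z^2=\sum_j\|z_j\|^2_{|y_j|\le4r},\qquad\Theta=\|Hu\|+S/R .
\]
At bulk sites $H\chi_jc_j=0$, so $Hw=Hu-\sum_j[H,\eta_j]\chi_jc_j$ there. By \eqref{eq:chi},
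\begin{equation}\label{eq:w}
 \|Hw\|_{\rm bulk}\le C\Theta,\qquad\|u-w\|\le C\sqrt{\log R}\,S .
\end{equation}

Let $\theta$ be smooth, with $\theta=0$ on $\{|y|\le1\}$ and $\theta=1$ on $\{|y|\ge2\}$. Define $U=c_j+\theta(y_j/r)(\mathcal Iw-c_j)$ on $\{|y_j|\le2r\}$, and $U=\mathcal Iw$ elsewhere. On the union of the sets $\{|y_j|\le3r\}$, the norms of $U-c_j$, $\partial U$ and $\nabla w$ are at most $C_rZ$. Elsewhere we use \eqref{eq:int2} and \eqref{eq:w}, with $\rr^{-1}\le C/r$. This gives
\[
 \|\cD U\|\le C(\Theta+N/r)+C_rZ,\qquad N\le C\big(\|\partial U\|+\Theta+N/r\big)+C_rZ,\qquad\|U\|\le C\|w\|+C_rZ,
\]
where $C$ is independent of $r$. Uniform ellipticity in the macroscopic variable gives $\|\partial U\|\le C(\|\cD U\|+\delta\|U\|)$. We now fix $r$ so large that the terms $N/r$ are absorbed, and obtain
\[
 N\le C(\Theta+\delta\|w\|)+C_rZ .
\]
Next, Lemma \ref{lem:core} gives $Z\le C_\nu\|Hu\|+\nu N$ for any $\nu>0$, once $\delta$ is small. Choosing $\nu=1/(2C_r)$, we find
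\begin{equation}\label{eq:NZ}
 N+Z\le C\big(\|Hu\|+S/R+\delta\|w\|\big),\qquad\|\partial U\|\le C(N+Z).
\end{equation}

It remains to bound $S$. Since $c_j$ is the mean of $U$ on $\{y_j\in A_0\}$, \eqref{eq:means} yields
\[
 S\le C\big(R^{-1}\|U\|+\sqrt{\log R}\,\|\partial U\|\big).
\]
Put $Y=N+Z+S/R$. By \eqref{eq:w}, $\delta\|w\|\le\delta+C\eps Y$. Hence $S/R\le C(\delta+\eps Y)$, and \eqref{eq:NZ} gives $Y\le C(\delta+\eps Y)$. For small $\delta$ we conclude that $Y\le C\delta$, which implies \eqref{eq:ap1}.

By \eqref{eq:perp} and \eqref{eq:w}, we also have $\|P^\perp w\|_{\rm bulk}\le C\delta$. Finally, the supremum in \eqref{eq:ap2} is bounded by a constant times the values of $|P^\perp w|$ at bulk sites, of $|\nabla w|$, and of $|z_j|1_{\{|y_j|\le4r\}}$ within a bounded distance of $a$. This proves \eqref{eq:ap2}.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:main}}

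The operator $J$ is uniformly bounded, and
\[
 J^*u=\frac{\det d\Phi}{\det e}\sum_aPu(a)1_{C_a}.
\]
The ratio is $1+O(1/\rr)$, and $\rr$ is bounded on the part of the plane not covered by tiles. Poincar\'e's inequality gives, for fixed $L_0$,
\begin{equation}\label{eq:poincare}
 \sum_a\int_{|x-a|\le L_0}|J\phi(a)-\phi(x)|^2dx\le C\|\partial\phi\|^2 .
\end{equation}
Thus $\|J^*J\phi-\phi\|\le C(\|\partial\phi\|+\|\phi/\rr\|)$, and \eqref{eq:hardy} gives the second estimate in \eqref{eq:main}. For $u$, $w$ and $U$ as in Proposition \ref{prop:apriori}, we find in the same way from \eqref{eq:ap1} and \eqref{eq:ap2} that
\begin{equation}\label{eq:JU}
 \|w-JU\|\le C\delta,\qquad\|u-JU\|+\|J^*u-U\|\le C\eps .
\end{equation}

\begin{lemma}\label{lem:cons}
If $\|u\|_H\le1$ and $\|\phi\|_1\le1$, then $|\aver{u,\delta^{-1}H_\delta J\phi}-\aver{U,\bH\phi}|\le C\eps$.
\end{lemma}

\begin{proof}
We split $\aver{u,HJ\phi}$ into the contributions of the bulk sites and of the cores.

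At a bulk site, $h(0)J\phi(a)=0$ gives
\[
 HJ\phi(a)=\sum_vh_v\int_0^1dt\int_{C_a\oplus tv}\partial_v\phi\;d\Phi^1\wedge d\Phi^2 .
\]
In particular $\|HJ\phi\|_{\rm bulk}\le C\delta$, so replacing $u$ by $w$ costs $O(\delta\eps)$. Replacing $w(a)$ by $U(x)$ under the integral costs $O(\delta^2)$ by \eqref{eq:ap2}. For fixed $t$ and $v$, the sets $C_a\oplus tv$ are disjoint and miss only a bounded neighborhood of each core. We add these neighborhoods and use \eqref{eq:frame} to replace $\partial_v$ by $\sum_kv^kF_k$ and $\det d\Phi$ by $\det e$. By \eqref{eq:hardy}, the total cost is at most $C\|U/\rr\|\,\|\partial\phi\|\le C\delta\eps$. Since $U$ and $\phi$ take values in $W$, \eqref{eq:Gamma} gives
\[
 \aver{u,HJ\phi}_{\rm bulk}=\aver{U,\cD\phi}+O(\delta\eps).
\]

Let $c_j'$ be the mean of $\phi$ on $\{y_j\in A_0\}$. By \eqref{eq:means}, $\sum|c_j'|^2\le C\delta$. On the cores, $HJ\phi=H\uc_j'$ by \eqref{eq:poincare} and $u=\psi_jc_j$ by \eqref{eq:ap2}, in each case up to an error of total norm $O(\delta)$. The definition \eqref{eq:T} therefore gives
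\[
 \aver{u,HJ\phi}_{\rm cores}=\sum_j\aver{c_j,T_jc_j'}+O(\delta^{3/2}).
\]
By \eqref{eq:means}, replacing $c_j$ and $c_j'$ by the means of $U$ and $\phi$ on $B_j$ costs $O(\delta^{3/2}\sqrt{\log R})=O(\delta\eps)$. By Poincar\'e's inequality, the resulting term differs from $\fint_{B_j}\aver{U,T_j\phi}$ by at most $C\|\partial U\|_{B_j}\|\partial\phi\|_{B_j}$, and these errors sum to $O(\delta^2)$. We now apply \eqref{eq:density} to $f(x)=\aver{U(x),T_\alpha\phi(x)}$, for which $\|\partial f\|_{L^1}\le C\delta$. This gives
\[
 \aver{u,HJ\phi}_{\rm cores}=\delta\sum_\alpha\aver{U,\rho_\alpha T_\alpha\phi}+O(\delta\eps).
\]

Finally, \eqref{eq:poincare} and \eqref{eq:hardy} show that $QJ\phi$ equals $(\sum_vq_v(\delta a))J\phi(a)$ up to $O(\eps)$ in norm. With \eqref{eq:JU}, we get $\aver{u,QJ\phi}=\aver{U,q\phi}+O(\eps)$. The lemma now follows from \eqref{eq:macroT}.
\end{proof}

Let $\|f\|\le1$ and $u=(\delta^{-1}H_\delta-i)^{-1}f$. Then $\|u\|_H\le C$, because $Q$ is bounded. Given $f'$ with $\|f'\|_{L^2}\le1$, set $\phi=(\bH+i)^{-1}f'$, so that $\|\phi\|_1\le C$. By Lemma \ref{lem:cons} and \eqref{eq:JU},
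\[
 \aver{(\bH-i)^{-1}J^*f,f'}=\aver{f,J\phi}=\aver{u,(\delta^{-1}H_\delta+i)J\phi}=\aver{U,f'}+O(\eps).
\]
Hence
\begin{equation}\label{eq:Uphi}
 \|U-(\bH-i)^{-1}J^*f\|\le C\eps .
\end{equation}
Since $\|u-JU\|\le C\eps$, the first estimate in \eqref{eq:main} follows. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}\label{app:sharp}

Let $b_\alpha\ne0$ and $\rho_\alpha\not\equiv0$. Then $T_\alpha\ne0$ by \eqref{eq:ImT}. Choose a macroscopic envelope $\phi_0\in C_c^\infty$ with $\int\rho_\alpha|T_\alpha\phi_0|^2\vol>0$. Set
\[
 f=J(\bH-i)\phi_0,\qquad u=(\delta^{-1}H_\delta-i)^{-1}f,\qquad\phi=(\bH-i)^{-1}J^*f .
\]
It suffices to show that $\|u-J\phi\|\ge C^{-1}\eps$.

By \eqref{eq:Uphi} and \eqref{eq:main}, we have $\|U-\phi\|+\|\phi-\phi_0\|\le C\eps$, and all three functions are bounded in $\|\cdot\|_1$. Then \eqref{eq:means} gives $\sum_j|c_j-\fint_{B_j}\phi_0|^2\le C\delta\eps^2$. By \eqref{eq:density}, it follows that $\sum_j|T_jc_j|^2\ge C^{-1}\delta$.

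The last expression in \eqref{eq:Tflux} shows that $|Tc|\le C\|\chi c\|_{L/2\le|y|\le3L}$ for all large $L$. On the set $\Omega=\{\rr\le\sqrt R\}$ we have $u-w=\chi_jc_j$ near $p_j$. Summing over dyadic values of $L$ gives
\[
 \|u-w\|_\Omega^2\ge C^{-1}\log R\sum_j|T_jc_j|^2\ge C^{-1}\eps^2 .
\]
On the other hand, \eqref{eq:JU} and the first inequality in \eqref{eq:hardy} give
\[
 \|w-J\phi\|_\Omega\le C\delta+C\sqrt R\,\|(U-\phi)/\rr\|\le C\sqrt R\,\eps^2=o(\eps).
\]
The lower bound follows. \qed

\subsection{Proof of Corollary \ref{cor:dyn}}\label{app:cor}

Write $\tilde H=\delta^{-1}H_\delta$, $G_\delta=(\tilde H-i)^{-1}$ and $G=(\bH-i)^{-1}$. By \eqref{eq:main}, the products of $J^*J-1$ with $G$ or $G^*$, in either order, are $O(\eps)$. Hence
\begin{equation}\label{eq:inter}
 \|G_\delta J-JG\|+\|J^*G_\delta-GJ^*\|\le C\eps .
\end{equation}

(i) We have
\[
 \frac d{ds}\,e^{-i(\delta t-s)\tilde H}G_\delta JGe^{-is\bH}=ie^{-i(\delta t-s)\tilde H}(JG-G_\delta J)e^{-is\bH}.
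\]
Integrate over $0\le s\le\delta t$, use $G_\delta JG=JG^2+O(\eps)$, and apply the result to $(\bH-i)^2\phi_0$.

(ii) Let $E$ be in the spectrum of $\bH$, and let $\phi$ be a unit vector with spectral support in $[E-\eps,E+\eps]$. Then $\|\phi\|_{H^1}\le C$, so $\|J\phi\|\ge\frac12$. By \eqref{eq:inter}, $\|(G_\delta-(E-i)^{-1})J\phi\|\le C\eps$. Since $G_\delta$ is normal, $E$ is within $C\eps$ of the spectrum of $\tilde H$. Conversely, let $u$ be such a vector for $\tilde H$. Then $u=(E-i)JGJ^*u+O(\eps)$, so $\|J^*u\|\ge C^{-1}$, and the same argument applies to $J^*u$.

(iii) By \eqref{eq:main} and the first observation above, the claim holds for polynomials in $(E\pm i)^{-1}$ without constant term. These are dense by the Stone--Weierstrass theorem. \qed

\subsection{Proof of Proposition \ref{prop:exist}}\label{app:exist}

Partition the plane into squares $Q_{il}$, $(i,l)\in\Zm^2$, of side $L=\delta^{-1/2}$. Fix a type $\alpha$. The numbers $\mu_{il}=\delta\int_{Q_{il}}(\rho_\alpha\det e)(\delta x)\,dx$ are nonnegative and bounded. Define $S_{il}$ by $S_{0l}=0$ and $S_{i+1,l}=S_{il}+\mu_{il}$, and let $\theta_{il}\in[0,1)$ be its fractional part. Place
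\[
 \lfloor S_{i+1,l}\rfloor-\lfloor S_{il}\rfloor=\mu_{il}+\theta_{il}-\theta_{i+1,l}
\]
points of type $\alpha$ in $Q_{il}$. The total number of points in each square is bounded. For $\kappa_0$ small, we can thus arrange that the sets $4B_j$ are disjoint and that each lies in one square.

Let $\omega_j$ and $\omega_{il}$ be the uniform probability densities on $\frac12B_j$ and on $Q_{il}$. Set
\[
 \nu_\alpha=\sum_{\alpha(j)=\alpha}\omega_j-\delta\,(\rho_\alpha\det e)(\delta x).
\]
Its integral over $Q_{il}$ is $\theta_{il}-\theta_{i+1,l}$, and therefore
\[
 \nu_\alpha=\sum_{i,l}\big(\nu_\alpha1_{Q_{il}}-(\theta_{il}-\theta_{i+1,l})\omega_{il}\big)+\sum_{i,l}\theta_{il}(\omega_{il}-\omega_{i-1,l}).
\]
Each term has integral zero, is $O(L^{-2})$, and is supported in a disc of radius $CL$. These discs have bounded overlap. We use Bogovski\u\i's theorem \cite[Section III.3]{Galdi}: on a disc, an $L^4$ function of mean zero is the divergence of a field in $W^{1,4}_0$, with a corresponding norm bound. By Sobolev embedding and scaling, each term is the exterior derivative of a continuous one-form of size $O(1/L)$ supported in its disc. Summing, we obtain a continuous form $\beta_\alpha$ with $d\beta_\alpha=\nu_\alpha\,dx_1\wedge dx_2$ and $|\beta_\alpha|\le C\sqrt\delta$. Integration by parts now gives \eqref{eq:density}, since the means of $f$ on $B_j$ and on $\frac12B_j$ differ by at most $CR^{-1}\|\partial f\|_{L^1(B_j)}$.

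By \eqref{eq:torsion}, the $\Rm^2$-valued form $e(\delta x)\,dx+\sum_\alpha b_\alpha\beta_\alpha$ has exterior derivative $\sum_jb_{\alpha(j)}\omega_j\,dx_1\wedge dx_2$. Outside the closures of the sets $\frac12B_j$, it is continuous and closed with periods in $\Zm^2$. It is thus the differential of a $C^1$ map $\tilde\Phi$ into $\Rm^2/\Zm^2$. On $4B_j\setminus B_j$, the difference $\tilde\Phi-\Phi_{b_{\alpha(j)}}(y_j)$ has no winding and has gradient $O(1/R)$. It therefore has a lift $\varphi_j$ with values in $\Rm^2$ and $|\varphi_j|\le C$. Let $\theta$ be smooth, equal to $0$ on $\{|y|\le2\}$ and to $1$ on $\{|y|\ge3\}$. Define $\Phi=\Phi_{b_{\alpha(j)}}(y_j)+\theta(y_j/R)\varphi_j$ in $4B_j$, and $\Phi=\tilde\Phi$ elsewhere. This map satisfies Assumption \ref{as:crystal}(i). \qed

\section{Results on graphene TB models}\label{app:clar}

Let $H$ be the adjacency operator of a Clar defect. For each triangle of the triangulation and each of its two orientations $(a_1,a_2,a_3)$, define
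\[
 (\Sigma u)(a_1,a_2,a_3)=u(a_1,a_2)+u(a_2,a_3)+u(a_3,a_1).
\]
Let $a_\pm$ be the third vertices of the two triangles containing the edge $aa'$. Then $Hu(a,a')=u(a',a)+\sum_\pm u(a,a_\pm)$, and so
\[
 (MH+HM)u(a,a')=\sum_\pm\big(u(a,a')+u(a',a_\pm)+u(a_\pm,a)\big).
\]
In other words,
\begin{equation}\label{eq:leap}
 MH+HM=\Sigma^*\Sigma .
\end{equation}
This identity and the next lemma are a form of the argument used for finite leapfrog graphs in \cite{MWF,FR}.

\begin{lemma}\label{lem:rigid}
Suppose $Hu=0$ and $\Sigma u=0$. Then $u=0$ if $u$ is decaying, or if some vertex has degree not divisible by three.
\end{lemma}

\begin{proof}
By \eqref{eq:leap}, $HMu=0$. Also $\Sigma Mu=0$, because $M$ exchanges the two orientations of each triangle. We may thus assume $Mu=\sigma u$ with $\sigma=\pm1$.

Let $a_k$ be the neighbors of a vertex $a$ in cyclic order, and put $u_k=u(a,a_k)$. The equation $Hu=0$ reads $u_{k-1}+\sigma u_k+u_{k+1}=0$, which implies $u_{k+3}=\sigma u_k$. The equation $\Sigma u=0$ gives $u(a_k,a_{k+1})=-u_k-\sigma u_{k+1}=u_{k+2}$. The sum of $|u|^2$ over the three edges of the triangle $aa_ka_{k+1}$ is therefore $|u_k|^2+|u_{k+1}|^2+|u_{k+2}|^2$, which does not depend on $k$. By connectedness, this sum is the same for all triangles.

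If $u$ is decaying, the common value is zero. The characteristic roots of the recurrence are primitive roots of unity of order $3$ or $6$. So at a vertex whose degree is not divisible by three, all $u_k$ vanish, and the common value is again zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clar}]
Let $u$ be decaying with $Hu=0$. By \eqref{eq:leap},
\[
 \|\Sigma\eta_Lu\|^2=2\Re\aver{M\eta_Lu,[H,\eta_L]u},
\]
which tends to zero as in \eqref{eq:noflux}. Thus $\Sigma u=0$, and $u=0$ by Lemma \ref{lem:rigid}. The defect is regular.

Fix $c\in W$ and write $\psi=\psi_\alpha c$, $\chi=\chi_\alpha c$ and $\psi'=\psi_\alpha(Mc)$. Since $c_k+c_{k+2}+c_{k+4}=0$, the function $\Sigma\uc$ has finite support. The same cancellation bounds $\Sigma\chi$ in the bulk by nearby values of $\nabla\chi$ and $P^\perp\chi$. Lemma \ref{lem:decay}(a) then gives $\Sigma\chi,\Sigma\psi\in\ell^2$.

By \eqref{eq:ImT} and \eqref{eq:clifford}, $T_\alpha-T_\alpha^*$ anticommutes with $M$. Moreover, $M\uc$ and $\underline{Mc}$ differ on a finite set. Using \eqref{eq:T} and then \eqref{eq:leap}, we obtain
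\[
 \aver{c,(MV_\alpha+V_\alpha M)c}=\aver{\psi',H\uc}+\aver{\psi,HM\uc}=\aver{\psi'-M\psi,H\uc}+\aver{\Sigma\psi,\Sigma\uc}.
\]
The function $\psi'-M\psi$ is decaying, and $H(\psi'-M\psi)=-\Sigma^*\Sigma\psi$ by \eqref{eq:leap}. Since $H\uc=-H\chi$, \eqref{eq:noflux} and \eqref{eq:chi} give
\[
 \aver{\psi'-M\psi,H\uc}=-\lim_{L\to\infty}\aver{\psi'-M\psi,H\eta_L\chi}=\lim_{L\to\infty}\aver{\Sigma\psi,\Sigma\eta_L\chi}=\aver{\Sigma\psi,\Sigma\chi}.
\]
Adding the two terms, we arrive at
\[
 \aver{c,(MV_\alpha+V_\alpha M)c}=\|\Sigma\psi_\alpha c\|^2 .
\]
If some face has size not divisible by three, Lemma \ref{lem:rigid} shows that the right side is positive for every $c\ne0$. Since $W$ is finite dimensional, this gives $m_\alpha>0$.
\end{proof}

\end{document}
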